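# Limits of Estimation from Marginal Weights under Dependent and Informative Cluster Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Public survey files usually release a cluster identifier and one marginal weight per respondent, but no joint inclusion probabilities. We determine what such a file reveals about a multilevel model when selection within clusters is informative and dependent in an unknown way. Suppose that $n$ of $N$ units are sampled in each of $J$ clusters. In a general two-level model with $2\le n\le N-2$, root-$J$ estimation is impossible in every direction about which a single unit carries no information. The Gaussian random intercept model is nevertheless identified under every design with bounded clusters and $n\ge2$, and we give an explicit consistent estimator of its variance components. For $N\ge 2n$ and $n$ at most polynomial in $J$, uniformly consistent estimation is possible if and only if $\log(N/n)=o(\log J)$. The minimax rate is then $\{\log(N/n)/\log J\}^{1/2}$ for fixed $n$, and $\log(N/n)/\log J$ when $n$ is a power of $J$. For fixed $n$ and equal weights, the rate changes abruptly at sampling fraction one half. Intervals of the usual root-$J$ length can have coverage tending to zero under designs whose joint inclusion probabilities approach those of simple random sampling.

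**Statement of Significance.** It is a long-standing question whether variance components can be estimated from marginal weights alone under informative cluster sampling. For the linear random intercept model we give a necessary and sufficient condition, together with rate-optimal estimators. The results also show that the precision reported by Bayesian and frequentist multilevel methods must come from assumptions on joint selection, which marginal weights cannot replace.

## 1 Introduction

Large surveys such as the National Health and Nutrition Examination Survey (NHANES) reach respondents in stages. Leaving strata aside, the scheme is as follows.

1. The population is partitioned into primary sampling units (PSUs), and $J$ of them are drawn, PSU $j$ with probability $\pi_{1j}$.
2. From the $N_j$ units of a selected PSU, $n_j$ are drawn, unit $i$ with probability $\pi_{i\mid j}$.
3. The agency publishes each respondent's response $y_{ij}$, covariates $\mathbf x_{ij}$, PSU label, and weight $w_{ij}\propto1/(\pi_{1j}\pi_{i\mid j})$.

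The weights recover the population distribution of one unit. A multilevel model also describes how units of the same PSU vary together, and the weights do not say how such units were selected together. Selection is often dependent, through ordered lists, unpublished substrata or further stages of clustering.

Existing methods supply the missing information in different ways. Pfeffermann et al. (1998) and Rabe-Hesketh and Skrondal (2006) use stagewise weights and need large samples within PSUs. Korn and Graubard (2003), Rao et al. (2013) and Yi et al. (2016) use joint inclusion probabilities. León-Novelo and Savitsky (2021), hereafter LS2021, use marginal weights only and model them jointly with the response. Their aim is correct uncertainty quantification for all parameters, including the random effect variance.

Slud (2020a) asked whether consistent estimation is feasible at all without joint inclusion probabilities. Slud (2020b) proved exact nonidentifiability for infinite clusters and asymptotic nonidentifiability for large finite clusters. Slud (2026), which we know through the account in Lee et al. (2026), shows that no consistent estimator exists in some small-cluster settings. Lee et al. summarize the current view, that marginal weights are generally insufficient.

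We locate the boundary between the possible and the impossible cases. In the Gaussian model of LS2021, marginal weights do identify the variance components under every design with bounded PSU sizes and at least two respondents per PSU (Theorem 4.1). Our main result, Theorem 4.2, determines how small the sampling fraction may be and gives matching upper and lower bounds on the risk. To our knowledge, no estimator based on marginal weights was previously known to be consistent in this generality, and no minimax rate was known.

Our estimators use the tails of the response, in the tradition of identification at infinity (Chamberlain, 1986). Ma et al. (2024) and Verchand et al. (2026) obtain related logarithmic rates for Gaussian means and covariances when observations are missing not at random. Their selection mechanism may distort the distribution of a single observation. Ours must draw a sample of fixed size and give every unit exactly its published inclusion probability, in every realized population. Meeting this constraint is the main difficulty in the lower bounds.

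Section 2 reviews LS2021 and fixes the framework. Section 3 treats general two-level models and Section 4 the linear model. Section 5 is a discussion, and the Appendices contain the longer proofs.

## 2 Review of LS2021 and the Sampling Framework

LS2021 extend León-Novelo and Savitsky (2019) by placing PSU effects $\eta_j$ and $\eta^\pi_j$ in the models for the response and for the marginal inclusion probability $\pi_{ij}$. Given these effects, a sampled unit has density

$$p_s(y_{ij},\pi_{ij})\propto\pi_{ij}\,p(\pi_{ij}\mid y_{ij},\mathbf x_{ij},\eta_j^\pi)\,p(y_{ij}\mid\mathbf x_{ij},\eta_j).\tag{2.1}$$

They take $\pi_{ij}$ to be conditionally lognormal and multiply (2.1) over units. Multiplying treats selections as conditionally independent. We drop both the lognormal model and the independence.

A population PSU $\mathcal U$ consists of a size, a random effect $\eta$, records $z_i=(\mathbf x_i,y_i)$, and design variables that may depend arbitrarily on all of these. The records are i.i.d. given $\eta$, and the model does not depend on the size. Write $p^{(k)}_\theta$ for the joint density of $k$ records with respect to a product measure $\nu^k$.

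The first-stage probability $\pi_1>0$ is any function of $\mathcal U$. Put $\tilde\pi_1=\pi_1/E\pi_1$. The $J$ sampled PSUs are i.i.d. with density $\tilde\pi_1$ relative to the population law, as under Poisson sampling of PSUs conditioned on their number. Within a PSU, a subset $S$ is drawn from any distribution $d(S\mid\mathcal U)$, with inclusion probabilities $\pi_i>0$ and joint inclusion probabilities $\pi_{ik}$. The analyst sees $(z_i,w_i)$, $i\in S$, in random order.

Our procedures do not depend on the scale of the weights, so we set $w_i=1/(\bar N\tilde\pi_1\pi_i)$, where $\bar N$ is the mean PSU size. Define a law $P^*$ in three steps: draw $\mathcal U$ with probability proportional to size, draw a unit $I$ uniformly from it, and draw $S$ from the design conditioned on $I\in S$. With $E_s$ denoting expectation for a sampled PSU, cancelling the inclusion probabilities gives

$$E_s\sum_{i\in S}w_i\,g(i,S,\mathcal U)=E^*g(I,S,\mathcal U).\tag{2.2}$$

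Unless stated otherwise, every PSU has $N$ units and $|S|=n\ge2$. A design is *self-weighting* if $\tilde\pi_1=1$ and $\pi_i=n/N$ for every unit of every population. Simple random sampling (SRS) is an example.

All our lower bounds use self-weighting designs, so they remain true if stagewise weights and PSU sizes are published. A mixture of such designs is self-weighting. A self-weighting design on fewer than $N$ units extends to $N$ units by a preliminary SRS. One that uses $\eta$ may be averaged over $\eta$ given the records, which does not change the law of the data.

## 3 General Two-Level Population Models

### 3.1 Information in the Sample

A *perturbation* is a bounded function $a(S,z_1,\dots,z_N)$ with $\sum_{S\ni i}a(S,z)=0$ for all $i$ and $z$. Summing over $i$ gives $\sum_Sa(S,z)=0$. Hence, for small $t$,

$$d_t(S\mid z)=\binom Nn^{-1}\{1+t\,a(S,z)\}\tag{3.1}$$

is a self-weighting design. We call the score of the observed data along this path at $t=0$ a *design score*. A function of the sample is *additive* if it has the form $\sum_{i\in S}b(z_i)$.

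**Theorem 3.1.** *Let $2\le n\le N-2$. Suppose that $p^{(N)}_{\theta_0}>0$ and that $\theta\mapsto p_\theta^{(N)}$ is differentiable in quadratic mean at the interior point $\theta_0$. Let $I_1$ be the Fisher information of a single record at $\theta_0$.*

*(a) Among symmetric square-integrable functions of the sample, the closure of the set of design scores is the orthogonal complement of the additive functions.*

*(b) Let $\phi(\theta)$ be differentiable. If some vector $u$ has $u^tI_1u=0$ and $u^t\nabla\phi(\theta_0)\ne0$, then for every neighborhood $U$ of $\theta_0$,*

$$\sqrt J\ \inf_{\hat\phi}\ \sup_{\theta\in U,\ d\text{ self-weighting}}E|\hat\phi-\phi(\theta)|\longrightarrow\infty .$$

The proof is in Appendix A. Part (a) says that an unknown design absorbs all of the score except its additive part. When $I_1$ is nonsingular, the weighted one-unit likelihood gives root-$J$ estimates under the usual regularity conditions (Binder, 1983). Part (b) says that no method can extend this rate to a direction that the one-unit likelihood misses. Two unsampled units per PSU are enough to cause the loss.

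### 3.2 Identification

A parameter with zero information may still be identified. Let $p_\theta(z'\mid z)=p^{(2)}_\theta(z,z')/p^{(1)}_\theta(z)$ be the predictive density of a second record from the same PSU.

**Theorem 3.2.** *(a) Allow arbitrary weights, PSU sizes at most $N$ and sample sizes at least $n\ge2$. If $\theta$ and $\theta'$ produce the same law of the data, under possibly different designs, then $p^{(1)}_\theta=p^{(1)}_{\theta'}$ and*

$$\int\min\{p_\theta(z'\mid z),\,p_{\theta'}(z'\mid z)\}\,d\nu(z')\ \ge\ \frac{n-1}{N-1}\qquad\text{for }p_\theta^{(1)}\text{-almost every }z .$$

*(b) Let $2\le n\le N-2$, let $\nu$ be a probability measure, and suppose $\inf p^{(N)}_{\theta_0}>0$. There is $c>0$ with the following property. If $p^{(1)}_\theta=p^{(1)}_{\theta_0}$ and $\|p_\theta^{(n)}-p_{\theta_0}^{(n)}\|_\infty\le c$, then some self-weighting design under $\theta_0$ produces exactly the law of SRS under $\theta$.*

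Part (b) is a statement of the kind studied by Slud (2020b, 2026). It applies to random intercept probit regression with bounded covariates, whose one-unit law depends only on $\boldsymbol\beta/\sqrt{1+\tau^2}$. There the random effect variance $\tau^2$ is unidentified whenever $2\le n\le N-2$.

Part (a) points the other way. Two parameter values can always be told apart if, after a sufficiently extreme record, they make almost disjoint predictions. This happens in the linear model.

## 4 Linear Regression Population Model

The population model of LS2021 is

$$y_{ij}=\mathbf x_{ij}^t\boldsymbol\beta+\eta_j+\epsilon_{ij},\qquad\eta_j\sim\text{normal}(0,\tau^2),\quad\epsilon_{ij}\sim\text{normal}(0,\sigma^2),\tag{4.1}$$

with all variables on the right independent. The covariates have a fixed bounded distribution with $E\mathbf x\mathbf x^t$ nonsingular. By (2.2), weighted least squares identifies $\boldsymbol\beta$ and $\sigma^2+\tau^2$. The problem is to split this sum.

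### 4.1 Estimation under an Arbitrary Design

Let $r_i=y_i-\mathbf x_i^t\boldsymbol\beta$, and let $\bar r_{-i}$ be the unweighted mean of the other sampled residuals in the PSU. For $\lambda>0$ define

$$\tau^2_\lambda=\frac{E_s\sum_{i\in S}w_ie^{\lambda r_i}\,\bar r_{-i}}{\lambda\,E_s\sum_{i\in S}w_ie^{\lambda r_i}}.$$

**Theorem 4.1.** *For every design with PSU sizes at most $N$ and sample sizes at least $n\ge2$,*

$$|\tau_\lambda^2-\tau^2|\le\frac{\sigma}{\lambda}\sqrt{2\log\frac{N-1}{n-1}} .$$

*Hence $\tau^2=\lim_{\lambda\to\infty}\tau^2_\lambda$, and the records, marginal weights and PSU labels identify $(\boldsymbol\beta,\sigma^2,\tau^2)$.*

*Proof.* Let $P^*_\lambda$ have density proportional to $e^{\lambda r_I}$ relative to $P^*$. Under $P^*_\lambda$, the effect $\eta$ is normal$(\lambda\tau^2,\tau^2)$, and the errors $\epsilon_k$ with $k\ne I$ are still normal$(0,\sigma^2)$. By (2.2), $\lambda\tau_\lambda^2=\lambda\tau^2+E^*_\lambda\bar\epsilon$, where $\bar\epsilon$ is the mean error over $S\setminus\{I\}$. Whatever $S$ is, every nonnegative convex $f$ satisfies

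$$f(\bar\epsilon)\le\frac1{n-1}\sum_{k\ne I}f(\epsilon_k),\tag{4.2}$$

where the sum runs over the whole PSU. Taking $f(x)=e^{\pm sx}$ and using Jensen's inequality gives

$$s\,|E_\lambda^*\bar\epsilon|\le\log\frac{N-1}{n-1}+\frac{s^2\sigma^2}2 .$$

Divide by $s$ and minimize over $s>0$. ∎

Tilting toward a large residual shifts the whole PSU by $\lambda\tau^2$. The design can offset only a bounded part of this shift, because it must choose the other respondents from finitely many units.

Let $\hat r_{ij}$ be the weighted least squares residuals. We use the sample version of $\tau_\lambda^2$ and a second estimator that tilts two units at once:

$$\hat\tau_1^2=\frac{\sum_{j}\sum_iw_{ij}e^{\lambda\hat r_{ij}}\,\bar{\hat r}_{-i,j}}{\lambda\sum_j\sum_iw_{ij}e^{\lambda\hat r_{ij}}},\qquad
\hat\tau_2^2=\frac1{\lambda^2}\log\frac{J\sum_j\sum_{i\ne k}w_{ij}w_{kj}e^{\lambda(\hat r_{ij}+\hat r_{kj})}}{\big(\sum_j\sum_iw_{ij}e^{\lambda\hat r_{ij}}\big)^2}.$$

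Neither requires stagewise weights, PSU sizes or a model for selection.

### 4.2 Minimax Risk

For $B\ge1$, let $\mathcal D_B$ consist of all designs with $1/B\le\tilde\pi_1\le B$ and $\pi_i\ge n/(BN)$. Both stages may be informative, and $\mathcal D_1$ is the self-weighting class. Define

$$R_B(J,n,N)=\inf_{\hat\tau^2}\ \sup\ E|\hat\tau^2-\tau^2|,$$

where the supremum is over $\mathcal D_B$, all $\boldsymbol\beta$, and $\sigma^2,\tau^2\in[1/2,2]$. This range is chosen only to fix constants, and estimators are truncated to it. Write

$$\ell=\log(N/n),\qquad L=\log J .$$

**Theorem 4.2.** *Fix $A,B\ge1$. The following statements hold for all sufficiently large $J$. The constants and the threshold for $J$ depend only on $A$, $B$ and the covariate distribution, and also on $n$ in (ii) and (iv).*

*(i) If $2\le n\le J^A$ and $N\ge2n$, then*

$$c\min\{1,\ell/L\}\le R_B\le C\min\{1,\sqrt{\ell/L}\}.$$

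*In this range, a uniformly consistent estimator therefore exists if and only if $\log(N/n)=o(\log J)$.*

*(ii) If $n\ge2$ is fixed and $N\ge2n$, then $R_B\asymp\min\{1,\sqrt{\ell/L}\}$.*

*(iii) If $J^{1/A}\le n\le J^A$ and $N\ge2n$, then $R_B\asymp\min\{1,\ell/L\}$.*

*(iv) If $n\ge2$ is fixed, then $R_1\asymp1/L$ for $n+2\le N<2n$, and $R_1\asymp J^{-1/2}$ for $N\le n+1$.*

*With $\lambda^2=L/(100A)$, the estimator $\hat\tau_1^2$ attains the upper bounds in (i) and (ii). The estimator $\hat\tau_2^2$ attains those in (iii) and in the first case of (iv).*

The proof occupies Appendices B–D.

The two logarithmic rates have a simple explanation. With $J$ PSUs one can afford a tilt $\lambda$ of order $\sqrt L$. One extreme respondent carries a signal $\lambda\tau^2$, and a pair of them carries a signal $\lambda^2\tau^2$. If more than half of a PSU is sampled with equal probabilities, every pair of units is sometimes observed. At one half or below, a design can keep the two most extreme units apart, and only the weaker signal survives. When $n$ is a power of $J$, each PSU contains too many large residuals to keep apart, and the stronger signal returns.

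### 4.3 Uncertainty Quantification

Markov's inequality turns each upper bound into a uniformly valid interval whose length has the same order. Each logarithmic lower bound comes from two laws at total variation distance $o(1)$, so no uniformly valid 95% interval has a smaller worst-case order of length.

One might hope for short intervals when the design happens to be benign. The next theorem rules this out.

**Theorem 4.3.** *Fix $A\ge1$ and $\sigma^2,\tau^2>0$. There are $c,C>0$ such that the following holds for large $J$, $2\le n\le J^A$, $N\ge2n$ and $0<\delta\le c/L^2$. There is a self-weighting design such that:*

*(a) in every population, each $\pi_{ik}$ is within a factor $1\pm C\delta L$ of its value under SRS;*

*(b) the law of the whole data set under this design and $(\boldsymbol\beta,\sigma^2+\delta,\tau^2-\delta)$ is within total variation distance $1/J$ of its law under SRS and $(\boldsymbol\beta,\sigma^2,\tau^2)$.*

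Consider any credible or confidence interval whose endpoints lie within $o_P(\delta)$ of $\tau^2$ under SRS. By (b), its coverage under the design of Theorem 4.3 tends to zero. Taking $\delta=c/L^2$, this applies to every procedure that concentrates at a polynomial rate under SRS.

Negatively correlated selection does not remove the problem. Under SRS with $N\ge2n$ we have $\pi_{ik}/(\pi_i\pi_k)\le1-1/(2n)$. Take $\delta=c'/\{L\max(n,L)\}$ with $c'$ small. By (a), the design then satisfies the Sen–Yates–Grundy condition $\pi_{ik}\le\pi_i\pi_k$. So root-$J$ intervals fail even within this class whenever $n\log J=o(\sqrt J)$.

Equal weights are not essential either. Retaining each respondent independently, with a known probability that depends on the record, produces unequal and informative weights. Applying the same thinning to both samples cannot increase their distance.

### 4.4 Pseudolikelihood and Frequentist Approaches

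The lower bounds apply to stagewise pseudolikelihood with any scaling of the weights, to the pseudoposterior of Savitsky and Williams (2019), to the sandwich adjustment of Williams and Savitsky (2021), and to joint models such as (2.1). They do not contradict the good performance of these methods under particular designs. For example, large-$n$ arguments assume that weighted means within a PSU converge. Theorem 4.2(iii) shows that a large $n$ cannot substitute for that assumption.

Pairwise likelihood (Rao et al., 2013; Yi et al., 2016; Lumley and Huang, 2023) escapes the bounds when the true $\pi_{ik}$ are supplied. It does not escape them when the $\pi_{ik}$ are approximated from marginal probabilities. The efficiency results of Morikawa et al. (2022, 2026) concern one-unit models under Poisson sampling, where the difficulty does not arise.

## 5 Discussion

Marginal weights suffice for consistent estimation of the Gaussian random intercept model under arbitrary informative selection. In the range of Theorem 4.2(i), they suffice uniformly exactly when the sampling fraction within PSUs is $J^{-o(1)}$. Once two units per PSU are unsampled, they do not suffice for root-$J$ inference on its variance components. An analyst who needs that precision must restrict joint selection, as LS2021 do, or obtain more design information from the agency.

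Our estimators rely on Gaussian tails and converge slowly. Their role is to establish the boundary, and we do not propose them for a file with 30 PSUs. We have not optimized constants or included strata. When $n\to\infty$ more slowly than every power of $J$, Theorem 4.2(i) settles consistency but leaves the exact rate between $\ell/L$ and $\sqrt{\ell/L}$.

## Appendix A. Perturbations That Preserve Inclusion Probabilities

We use Le Cam's two-point inequality throughout. If two data laws have total variation distance TV and their target values differ by $\delta$, every estimator has absolute-error risk at least $\delta(1-\mathrm{TV})/2$ under one of them. Because the sample is reported in random order, symmetric test functions determine its law. Relations between densities are meant almost everywhere.

Let $N\ge n+2$ and $R=\{3,\dots,n\}$. Define

$$\mu(S)=1_{\{S=R\cup\{1,2\}\}}-1_{\{S=R\cup\{1,n+2\}\}}-1_{\{S=R\cup\{n+1,2\}\}}+1_{\{S=R\cup\{n+1,n+2\}\}} .$$

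Then $\sum_{S\ni i}\mu(S)=0$ for every $i$, so $\mu(S)$ times a bounded function of the population is a perturbation. This is the familiar basic move for tables with fixed margins (Diaconis and Sturmfels, 1998).

**Lemma A.1.** *Let $P$ be a probability measure, $\mathcal E$ a set with $P(\mathcal E)\ge1/2$, and $N\ge n+2$. Let $g$ be a bounded symmetric function of $n$ arguments with $\int g(e_1,\cdot)\,dP^{n-1}=0$. Suppose $g$ vanishes when two or more arguments lie outside $\mathcal E$. Then there is a perturbation $a$ such that*

$$\int\binom Nn^{-1}\sum_Sa(S,e)\varphi(e_S)\,dP^N=\int\varphi g\,dP^n$$

*for all bounded symmetric $\varphi$. Moreover $|a|\le C_{n,N}\|g\|_\infty$, and $a$ vanishes when two or more of $e_1,\dots,e_N$ lie outside $\mathcal E$.*

*Proof.* We use a variant of the decomposition of Hoeffding (1948). Put $\rho=1_{\mathcal E}/P(\mathcal E)$, $E_lg=\rho(e_l)\int g\,dP(e_l)$ and $D_l=\mathrm{Id}-E_l$. These operators commute and preserve the support property. Also $D_lg$ integrates to zero in $e_l$.

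Expand $g=\prod_l(E_l+D_l)g$. Terms with at most one factor $D_l$ vanish by hypothesis. Each remaining term integrates to zero in each of two coordinates. Relabel those coordinates as 1 and 2 in every term, and call the sum $G$. Then $G$ integrates to zero in $e_1$ and in $e_2$, and $\int\varphi G\,dP^n=\int\varphi g\,dP^n$. Take

$$a(S,e)=\binom Nn\mu(S)\,G(e_1,\dots,e_n)\prod_{l>n}\rho(e_l).$$

The first term of $\mu$ contributes $\int\varphi G\,dP^n$. The other three sets omit unit 1 or unit 2, so they contribute zero. The bound and the support property follow from the construction. ∎

*Proof of Theorem 3.1.* Differentiability in quadratic mean passes to any statistic, whose score is the conditional expectation of the original score (van der Vaart, 1998, Lemma 25.34). Let $s_k$ be the score of $k$ records. Along $(\theta_0+tu,d_t)$ the observed score is therefore $u^ts_n+Ta$, where $Ta=E\{a(S,z)\mid\text{sample}\}$ under SRS. For symmetric square-integrable $g$,

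$$E(g\,Ta)=\binom Nn^{-1}E\sum_Sa(S,z)g(z_S).$$

This vanishes if $g$ is additive.

Conversely, suppose it vanishes for every $a$. Take $a=\mu(S)f(z)$ with $f$ bounded and arbitrary. Since $p_{\theta_0}^{(N)}>0$, we get $\sum_S\mu(S)g(z_S)=0$ for $\nu^N$-almost every $z$. By symmetry, the mixed difference of $g$ in any two coordinates vanishes almost everywhere. For almost every pair of $n$-tuples $z,z'$, this holds on all $2^n$ tuples formed by taking each coordinate from $z$ or $z'$. Therefore

$$g(z)=\sum_ig(z_i,z'_{-i})-(n-1)g(z').$$

Fixing $z'$ and averaging over permutations of $z$ shows that $g$ is additive. The design scores form a linear space, so (a) follows.

Now let $g=\sum_ib(z_i)$ be square-integrable. Given $\eta$ its terms are i.i.d., so they are square-integrable and $E(g^2\mid\eta)\ge nE(b^2\mid\eta)$. Thus $Eb^2<\infty$, and

$$E(g\,u^ts_n)=nE\{b(z_1)\,u^ts_1(z_1)\}=0,$$

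because $u^tI_1u=0$. By (a), for each $\gamma>0$ there is an $a$ with $\|u^ts_n+Ta\|_2\le\gamma$.

Take $t=1/(\gamma\sqrt J)$. The one-PSU densities $f_t$ along the path satisfy $\int(\sqrt{f_t}-\sqrt{f_0})^2\le\{1+o(1)\}/(4J)$. The two laws of the whole data set thus have $\mathrm{TV}\le1/2+o(1)$. For large $J$ the minimax risk is at least $|u^t\nabla\phi(\theta_0)|/(5\gamma\sqrt J)$, and $\gamma$ is arbitrary. ∎

*Proof of Theorem 3.2.* (a) Under $P^*$, draw $I'$ uniformly from $S\setminus\{I\}$. By (2.2), the law of the data determines the law of $(z_I,z_{I'})$. Its first marginal is $p_\theta^{(1)}$. Bounding the sum over $S\setminus\{I\}$ by the sum over all other units shows that its density is at most $p_\theta^{(2)}(N-1)/(n-1)$. The same holds for $\theta'$. So the conditional density of $z_{I'}$ given $z_I=z$ is at most $(N-1)/(n-1)$ times the minimum of the two predictive densities. Integrating over $z'$ gives the claim.

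(b) Apply Lemma A.1 with $P=\nu$, with $\mathcal E$ the whole space, and with $g=p_\theta^{(n)}-p_{\theta_0}^{(n)}$. For small $c$, the function $d=\binom Nn^{-1}\{1+a/p_{\theta_0}^{(N)}\}$ is a self-weighting design. Under $\theta_0$ its sample has density $p^{(n)}_{\theta_0}+g=p_\theta^{(n)}$. ∎

## Appendix B. Upper Bounds in Theorem 4.2

Since the estimators are truncated, we may assume $\ell\le L$ and ignore events of probability $O(J^{-c})$. Put $v=\sigma^2+\tau^2\le4$ and $D=E^*e^{\lambda r_I}=e^{\lambda^2v/2}\ge1$. Our choice of $\lambda$ gives $e^{\lambda^2v}\le J^{0.04}$.

In $\mathcal D_B$ we have $w_i\le B^2/n$. The Cauchy–Schwarz inequality and (2.2) give

$$E_s\Big(\sum_{i\in S}w_ig_i\Big)^2\le B^2E^*g_I^2.\tag{B.1}$$

Apply this to the entries of $\mathbf x_i\mathbf x_i^t$ and $\mathbf x_ir_i$. By Chebyshev's inequality, $|\hat{\boldsymbol\beta}-\boldsymbol\beta|\le J^{-1/3}$ outside an event of probability $O(J^{-1/3})$. Estimating $\boldsymbol\beta$ then moves each residual by $O(J^{-1/3})$, and multiplies each $e^{\lambda r_i}$ by $1+O(\lambda J^{-1/3})$.

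**The estimator $\hat\tau_1^2$.** Inequality (4.2) with $f(x)=e^{x^2/(4\sigma^2)}$ shows that $\bar\epsilon^{\,2}$ has mean $O(1+\ell)$ under every tilt. Hence $\bar r_{-I}^{\,2}$ has mean $O(L)$ under both $P_\lambda^*$ and $P^*_{2\lambda}$.

For each of $g_i=e^{\lambda r_i}$, $e^{\lambda r_i}\bar r_{-i}$ and $e^{\lambda r_i}|\bar r_{-i}|$, the right side of (B.1) is therefore $O(J^{0.08}L)$. The three corresponding averages over PSUs are within $J^{-1/4}$ of their means, outside an event of probability $O(J^{-1/3})$. These means are $D$, $D\lambda\tau_\lambda^2$ and $O(D\sqrt L)$.

It follows that $|\hat\tau_1^2-\tau_\lambda^2|\le CJ^{-1/4}$, including the effect of estimating $\boldsymbol\beta$. For $N\ge2n$ we have $\log\{(N-1)/(n-1)\}\le2\ell$. Theorem 4.1 now gives the upper bounds in (i) and (ii).

**The estimator $\hat\tau_2^2$.** For one PSU let

$$M=\sum_{i\in S}w_ie^{\lambda r_i},\qquad T=\sum_{i\ne k\in S}w_iw_ke^{\lambda(r_i+r_k)},\qquad H=Ee^{\lambda(r_1+r_2)}=D^2e^{\lambda^2\tau^2}.$$

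Then $E_sM=D$. Since $\pi_{ik}/(\pi_i\pi_k)\le BN/n$,

$$E_sT=E\bigg[\frac1{\tilde\pi_1N^2}\sum_{i\ne k}\frac{\pi_{ik}}{\pi_i\pi_k}e^{\lambda(r_i+r_k)}\bigg]\le B^2e^{\ell}H .$$

We claim that also $E_sT\ge cH$.

In the first case of (iv), this follows from $\pi_{ik}\ge2n/N-1\ge1/(2n)$. In (iii), Jensen's inequality given $\mathcal U$ yields

$$E_sM^2\ge B^{-1}E\Big(N^{-1}\sum_{i\le N}e^{\lambda r_i}\Big)^2\ge H/B .$$

Moreover $E_s(M^2-T)\le B^2n^{-1}e^{\lambda^2\sigma^2}H=o(H)$, because $e^{\lambda^2\sigma^2}\le n^{0.02}$. This proves the claim.

Finally $T\le B^2\sum_{i\in S} w_ie^{2\lambda r_i}$, so (B.1) gives $E_sT^2\le B^6e^{8\lambda^2v}\le B^6J^{0.32}$. Outside an event of probability $O(J^{-1/3})$, the averages of $T$ and $M$ over PSUs are thus within a factor 2 of their means, also with estimated residuals. Hence $|\hat\tau_2^2-\tau^2|\le C(1+\ell)/\lambda^2$, which is the required bound in both cases.

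**The case $N\le n+1$.** A self-weighting design is then a census or omits one uniformly chosen unit. The data follow an ordinary balanced random intercept model. This is a regular parametric model, with minimax risk of order $J^{-1/2}$.

## Appendix C. Lower Bounds from Tournament Designs

In Appendices C and D the designs depend only on $\eta$ and the errors. The sampled covariates are then independent of the sampled residuals, so we take $\boldsymbol\beta=0$ and omit covariates.

We select units by rounds of pairwise contests. Such contests appear in the pivotal method (Deville and Tillé, 1998). Dathathri et al. (2024) use tournaments that tilt a distribution while preserving it on average, for the different purpose of watermarking text.

**Lemma C.1.** *Let $(y,\xi_0,\dots,\xi_K)$ be real random variables with $y\in\mathcal Y$, and let $Q_t$ be the law of $y$ given $\xi_0,\dots,\xi_t$. Suppose that, whenever $\xi_{t-1}$ lies in a set $\mathcal G$, the conditional density $q_t$ of $\xi_t$ satisfies*

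$$q_t(\,\cdot\mid\xi_0,\dots,\xi_{t-1},y)\le\tfrac32\,q_t(\,\cdot\mid\xi_0,\dots,\xi_{t-1},y')\qquad\text{for all }y,y'\in\mathcal Y.$$

*Then there is a self-weighting design on $n2^K$ units, depending on $\xi_0$, with the following property. If the units are i.i.d. from $Q_0$ given $\xi_0$, the law of the sample is within total variation distance $\Pr(\text{some }\xi_t\notin\mathcal G)$ of the mixture $E(Q_K^{\otimes n})$.*

*Proof.* Draw $\xi_1,\dots,\xi_K$ from their law given $\xi_0$, independently of the units. If $\xi_0,\dots,\xi_{t-1}\in\mathcal G$ and $y\in\mathcal Y$, put

$$1+g_t(y)=\frac{q_t(\xi_t\mid\xi_0,\dots,\xi_{t-1},y)}{\int q_t(\xi_t\mid\xi_0,\dots,\xi_{t-1},y')\,dQ_{t-1}(y')}=\frac{dQ_t}{dQ_{t-1}}(y).$$

Otherwise put $g_t(y)=0$. Then $|g_t|\le1/2$ and $\int g_t\,dQ_{t-1}=0$. For every fixed $y$, the mean of $g_t(y)$ given $\xi_0,\dots,\xi_{t-1}$ is zero.

In round $t$, pair the surviving units at random. A unit with value $y$ defeats a partner with value $y'$ with probability $\{1+g_t(y)-g_t(y')\}/2$. For any fixed population, averaging over $\xi_t$ shows that each survivor passes the round with conditional probability $1/2$. So the design is self-weighting.

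If the contestants are i.i.d. from $Q_{t-1}$, the winners are i.i.d. with density $1+g_t$ relative to $Q_{t-1}$. Given any path that stays in $\mathcal G$, the final $n$ winners are therefore i.i.d. from $Q_K$. ∎

### C.1 Lower bounds in Theorem 4.2(i) and (iii)

We build one chain $\xi_0,\dots,\xi_K$ whose two ends are the random effects of two different models. For a small absolute constant $\gamma$, set

$$b^2=4(A+4)L,\qquad K=\Big\lfloor\frac{\min(\ell,L)}{\log2}\Big\rfloor,\qquad\omega=\frac\gamma b,\qquad\Delta=\frac{\gamma^2}{b^2}.$$

Model $t$, for $0\le t\le K$, has $\tau_t^2=1+t\Delta$ and $\sigma_t^2=1-t\Delta$. Here $K\ge1$, $K\Delta\le1/2$ and $K\Delta\asymp\min\{1,\ell/L\}$. In every model $y$ is normal$(0,2)$. The density $p_t$ of $\eta$ given $y$ is normal$(\tau_t^2y/2,\ \tau_t^2\sigma_t^2/2)$.

Fix $|y|\le b$ and $t\ge1$. Write $p=p_{t-1}$ and $F(x)=\int_{-\infty}^x(p_{t-1}-p_t)$. For $|x|\le b+1$, the standardized values of $x$ under $p_{t-1}$ and $p_t$ are $O(b)$ and differ by $O(\Delta b)$. Consequently, for $|x'-x|\le2\omega$ and $s\in\{t-1,t\}$,

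$$p_s(x')=\{1+O(\gamma)\}\,p(x),\qquad|F(x)|\le C\Delta b\,p(x)=C\gamma\omega\,p(x),\tag{C.1}$$

with absolute constants.

The multiples of $\omega$ in $[-b-1,b+1]$ divide the line into cells of length $\omega$ and two half-lines. Start from the masses that $p_{t-1}$ gives these cells. Across each grid point $x$, move mass $\omega p(x)/3+F(x)$ from the left cell to the right cell, and mass $\omega p(x)/3$ from the right cell to the left cell. Leave the remaining mass in place.

By (C.1), all these masses are nonnegative for small $\gamma$. The net flow across $x$ is $F(x)$, so the resulting cell masses are those of $p_t$. We have thus coupled the cells. Given the pair of cells, draw $\xi_{t-1}$ and $\xi_t$ independently from $p_{t-1}$ and $p_t$ restricted to them.

Suppose $|\xi_{t-1}|\le b$. By (C.1), the conditional density of $\xi_t$ is $\{1+O(\gamma)\}/(3\omega)$ on the cell of $\xi_{t-1}$ and its two neighbors, and zero elsewhere. This is uniform in $|y|\le b$. The same holds with $\xi_{t-1}$ and $\xi_t$ exchanged.

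Now let $y$ be normal$(0,2)$ conditioned on $|y|\le b$. Given $y$, let $\xi_0,\dots,\xi_K$ be the Markov chain with these consecutive couplings. For small $\gamma$, Lemma C.1 applies with $\mathcal Y=\mathcal G=[-b,b]$, both to the chain and to its reversal. The two applications lead to the same mixture $E(Q_K^{\otimes n})$, since $Q_K$ conditions on the whole path. Use the first design in model $0$ with $\xi_0=\eta$, and the second in model $K$ with $\xi_K=\eta$. Both fit in the PSU because $n2^K\le N$.

It remains to bound the truncation errors. The law of $(\xi_t,y)$ is within $\kappa=e^{-b^2/4}=J^{-A-4}$ of the law of $(\eta,y)$ in model $t$. Hence the conditional laws of $y$ are within $2\kappa$ on average. The joint laws of the effect and $n2^K\le J^{A+1}$ units are then within $(2n2^K+1)\kappa$. Also $\Pr(|\xi_t|>b)\le2\kappa$ for each $t$.

The two samples therefore have total variation distance $O(J^{-3})$ per PSU, and $O(J^{-2})$ overall. Their values of $\tau^2$ differ by $K\Delta$, and the two-point inequality completes the proof. ∎

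### C.2 Proof of Theorem 4.3

Work under $(\sigma^2+\delta,\tau^2-\delta)$. Let $e_i=\epsilon_i/\sqrt{\sigma^2+\delta}$, $\alpha=\delta/(\sigma^2+\delta)$ and $b^2=8(A+3)L$. Let $P$ be the standard normal law. The density of normal$(\sqrt\alpha\,\xi,1-\alpha)$ relative to $P$ is

$$q(e,\xi)=(1-\alpha)^{-1/2}\exp\bigg\{\frac{2\sqrt\alpha\,e\xi-\alpha(e^2+\xi^2)}{2(1-\alpha)}\bigg\}.$$

Suppose $\xi\sim P$ and the sampled $e_i$ are i.i.d. with this density. Then the responses have exactly the SRS law under $(\sigma^2,\tau^2)$, with random effect $\eta+\sqrt\delta\,\xi$.

Put $g_0=(q-1)1\{|e|,|\xi|\le b\}$ and $g=g_0-\int g_0\,dP(\xi)$. For small $c$, the quantity $\sqrt\alpha\,b^2$ is small, and $|g_0|\le C\sqrt\alpha(1+|e\xi|)$. By the symmetry of $q$ and Gaussian tail bounds, $|g-g_0|\le e^{-b^2/8}=J^{-A-3}$. Therefore

$$|g|\le\tfrac12,\qquad\sup_e\int g^2\,dP(\xi)\le C\alpha b^2,\qquad\iint|1+g-q|\,dP\,dP\le CJ^{-A-3}.$$

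Draw an SRS of $2n$ units and pair them at random. Draw one $\xi\sim P$, and play one round of the tournament with $g(\cdot,\xi)$. The design is self-weighting because $\int g\,dP(\xi)=0$.

Given $\xi$, the winners are i.i.d. with density $1+g(e,\xi)-\int g(e',\xi)\,dP(e')$. The total variation error over all PSUs is thus at most $CnJ\cdot J^{-A-3}\le1/J$. This proves (b).

Two units $i,k$ in different pairs, with partners $i',k'$, both win with probability

$$\tfrac14\Big[1+\int\{g(e_i,\xi)-g(e_{i'},\xi)\}\{g(e_k,\xi)-g(e_{k'},\xi)\}\,dP(\xi)\Big]=\tfrac14\{1+O(\alpha b^2)\}.$$

Since $g=0$ gives SRS, this proves (a). ∎

## Appendix D. Lower Bounds for a Fixed Sample Size within PSUs

Here $P$ is the standard normal law and constants depend only on $n$. A symmetric function $h$ on $\mathbb R^n$ is *balanced* if $\int h(e_1,\cdot)\,dP^{n-1}=1$. It is *$N$-realizable* if some self-weighting design, applied to $N$ independent draws from $P$, gives a sample with density $h$ relative to $P^n$. The realizable densities are balanced, and they form a convex set that increases with $N$.

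Let $m(e)$ be the second largest of the $|e_l|$, and let $\psi(x)=P(|e_1|\ge x)\le e^{-x^2/2}$. For a constant $m_0\ge1$ chosen below, put

$$\chi_\kappa(e)=\exp\{-\kappa\,(m(e)-m_0)_+^2\}.$$

These functions suppress samples with two large errors. We first show that balanced densities of roughly this shape are exactly realizable. We then show that the shape survives the addition of a common Gaussian effect.

### D.1 Realizable densities

**Lemma D.1.** *There is $c_0\in(0,1/10)$ such that, for all large $m_0$, every balanced $h$ with*

$$(1-c_0)\chi_{1/3}\le h\le\chi_{1/9}+c_0$$

*is $2n$-realizable.*

*Proof.* Put $m_1=m_0+3$ and $\mathcal W=\{m>m_1\}$. Then $h\le1/2$ on $\mathcal W$ and $h\ge1/25$ off $\mathcal W$. Let $q:\mathbb R^n\to[0,1]$ be symmetric and equal to $\min(h,1)$ off $\mathcal W$. Define a self-weighting design $d_q$ as follows.

1. Split the $2n$ units uniformly at random into halves $S$ and $S^c$.
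2. Keep the split with probability $q(e_S)q(e_{S^c})1\{e_S,e_{S^c}\text{ not both in }\mathcal W\}$. Otherwise, draw a uniform split among those that separate the two units with largest $|e_l|$.
3. Report one half, chosen by a fair coin.

Let $h_q$ be the density of the sample, and let $F_q$ be the part of it that comes from redrawn splits. The function $F_q$ decreases as $q$ increases. It satisfies

$$F_q\le C\psi(m),\qquad F_q\le C\{c_0+\psi(m_0)\},\tag{D.1}$$

with $C$ independent of $c_0$ and $m_0$.

To see this, note that a redrawn split leaves one of the two largest units unsampled. That unit has $|e_l|\ge m(e_S)$, which gives the first bound. For the second, some unsampled unit has $|e_l|>m_0$ with probability at most $n\psi(m_0)$. If none does, and the split separates the two largest units, then the whole population has $m\le m_0$. In such a population a split is redrawn with probability at most $2c_0$.

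On $\mathcal W$ we have $h_q=\bar q\,q+F_q$, where $\bar q=\int_{\mathcal W^c}q\,dP^n$ does not depend on the values of $q$ on $\mathcal W$. For large $m_0$,

$$\bar q\ge(1-c_0)\{1-n\psi(m_0)\}\ge\tfrac12,\qquad C\psi(m)\le Ce^{-m_0^2/2}\chi_{1/3}\le h\ \text{ on }\mathcal W.$$

So the map $q\mapsto(h-F_q)/\bar q$, acting on the values on $\mathcal W$, is increasing and takes values in $[0,1]$. Its iterates from $0$ increase, and their limit is a fixed point by dominated convergence. For this $q$ we have $h_q=h$ on $\mathcal W$.

The difference $g=h-h_q$ has zero marginals and vanishes on $\mathcal W$. Off $\mathcal W$,

$$|g|\le c_0+(1-\bar q)+F_q\le C\{c_0+\psi(m_0)\}.$$

Apply Lemma A.1 with $\mathcal E=[-m_1,m_1]$. The resulting perturbation $a$ is supported on populations with at most one coordinate outside $\mathcal E$. In those populations $\binom{2n}nd_q(S\mid e)\ge1/625$ for every $S$. Choose $c_0$ small and then $m_0$ large, so that $|a|\le1/625$. Then $d_q+a/\binom{2n}n$ is a self-weighting design that realizes $h$. ∎

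We also need a way to balance a function. Fix a Lipschitz density $\rho$ relative to $P$ that is supported on $[-1,1]$. For symmetric $f$, put $\Delta(e_1)=1-\int f(e_1,\cdot)\,dP^{n-1}$ and

$$\mathcal Bf=f+\sum_i\Delta(e_i)\prod_{l\ne i}\rho(e_l)-(n-1)\Big(\int\Delta\,dP\Big)\prod_l\rho(e_l).$$

Integration shows that $\mathcal Bf$ is balanced. The correction $\mathcal Bf-f$ is bounded by $C\|\Delta\|_\infty$ and vanishes unless $m\le1$.

For $f=\chi_\kappa$ we have $0\le\Delta\le n\psi(m_0)$. We now fix $m_0$ so large that Lemma D.1 holds and

$$h_\circ=\mathcal B\chi_{1/3},\qquad h_*=\mathcal B\chi_{1/8}$$

are within a factor $1\pm c_0/4$ of $\chi_{1/3}$ and $\chi_{1/8}$, respectively. In particular, $h_*$ is $2n$-realizable.

**Lemma D.2.** *There is $C$ such that, for $M\ge1$ and $N\ge CM^7$, every balanced $h$ with $\chi_{1/3}/M\le h\le M$ is $N$-realizable.*

*Proof.* Put $\vartheta=1/(2M)$ and $f=(h-\vartheta h_\circ)/(1-\vartheta)$. Then $f$ is balanced and $0\le f\le2M$. We realize $f$ approximately and absorb the error using Lemma D.1.

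Let $\gamma=c/M^2$ with $c$ small, and define

$$U_i=\binom{N-1}{n-1}^{-1}\sum_{S\ni i}f(e_S).$$

Call a population *good* if $|U_i-1|\le\gamma/2$ for all $i$.

Condition on the values of any $6n$ units and on $e_i$. Restricting the average $U_i$ to terms that contain no conditioned unit other than $i$ changes it by at most $CM/N\le\gamma/4$. The restricted average is a U-statistic of order $n-1$ with mean 1 and kernel in $[0,2M]$. Hoeffding's (1963) inequality for U-statistics and a union bound give

$$\Pr(\text{not good}\mid\text{the }6n\text{ values})\le2N\exp(-c'N\gamma^2/M^2)\le\gamma,\tag{D.2}$$

provided $N\ge CM^7$ with $C$ large.

First give each $S$ the mass $(1-\gamma)f(e_S)1_{\rm good}/\binom Nn$. By (D.2), this contributes a density between $(1-2\gamma)f$ and $f$. Unit $i$ still needs inclusion probability $n\lambda_i/N$, where $\lambda_i=1-(1-\gamma)U_i1_{\rm good}$. In a good population $\lambda_i\in[\gamma/2,3\gamma/2]$. Otherwise all $\lambda_i$ equal 1.

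To supply this remainder, draw a uniform subset $T$ of size $6n$, and let $\bar\lambda_T$ be the mean of $\lambda_i$ over $T$. With mass $\bar\lambda_T$, take a systematic sample (Madow, 1949) of $n$ units from $T$, listed by decreasing $|e_i|$, with inclusion probabilities $\lambda_i/(6\bar\lambda_T)\le1/2$. Unit $i$ receives exactly $(6n/N)(\lambda_i/6)=n\lambda_i/N$. All inclusion probabilities are now $n/N$, so the total mass is 1.

The systematic sample never contains both of the first two units in the list, since their probabilities sum to at most 1. Hence some unit of $T\setminus S$ has $|e_l|\ge m(e_S)$. Also $E(\bar\lambda_T\mid e_T)\le5\gamma/2$ by (D.2). The second part of the design therefore contributes a density at most $C\gamma\psi(m)\le C\gamma\chi_{1/3}$.

We have realized a density $\tilde f$ with $(1-2\gamma)f\le\tilde f\le f+C\gamma\chi_{1/3}$. Write $h=(1-\vartheta)\tilde f+\vartheta h_1$. Then $h_1=h_\circ+(2M-1)(f-\tilde f)$ is balanced, and

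$$h_\circ-2CM\gamma\,\chi_{1/3}\le h_1\le h_\circ+8M^2\gamma .$$

For small $c$, Lemma D.1 applies to $h_1$. Convexity completes the proof. ∎

### D.2 Adding a common effect

Let $u\in\mathbb R^n$ have density $h_*$ relative to $P^n$, and let $Z\sim P$ be independent of it. Let $h_\alpha$ be the density, relative to $P^n$, of

$$e=\sqrt{1-\alpha}\,u+\sqrt\alpha\,Z\mathbf 1.\tag{D.3}$$

Each $e_l$ is standard normal, so $h_\alpha$ is balanced. Put $b^2=24L$ and $\zeta=\alpha b+\sqrt\alpha$.

**Lemma D.3.** *For $\alpha$ below a small constant, there is a balanced $h$ with $\int|h-h_\alpha|\,dP^n\le CJ^{-3}$ and*

$$\Big\{(1-\tfrac{c_0}4)e^{-C(\zeta+\zeta^2)}-CJ^{-3}\Big\}\chi_{1/3}\ \le\ h\ \le\ \Big\{(1+\tfrac{c_0}4)e^{C(\zeta+\zeta^2)}+CJ^{-3}\Big\}\chi_{1/9}.$$

*Proof.* Let $E_0$ refer to (D.3) with $u\sim P^n$. Under $E_0$, the vector $e$ is Gaussian with covariance $\mathbf I+\alpha(\mathbf 1\mathbf 1^t-\mathbf I)$. Let $\Lambda_\alpha$ be its density relative to $P^n$. Then $h_\alpha(e)=\Lambda_\alpha(e)E_0\{h_*(u)\mid e\}$. On the box $\|e\|_\infty\le b$, with $m=m(e)$,

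$$|\log\Lambda_\alpha(e)|=\Big|\alpha\sum_{i<k}e_ie_k+O(\alpha^2b^2)\Big|\le C(\alpha bm+\alpha^2b^2).\tag{D.4}$$

The second largest coordinate appears here because each product involves two distinct coordinates.

Under $E_0$ and given $e$, the variable $Z$ is normal with mean $\sqrt\alpha\sum_le_l/\{1+(n-1)\alpha\}$ and variance at most 1. So on the box, $s=\|u-e\|_\infty\le C(\alpha b+\sqrt\alpha|Z'|)$, where $Z'$ is standard normal. The functions $m$ and $\log(h_*/\chi_{1/8})$ are Lipschitz, and hence

$$|\log h_*(u)-\log h_*(e)|\le Y:=Cs(1+m+s).$$

We bound $E_0(e^Y\mid e)$ by the Cauchy–Schwarz inequality, using $Ee^{t|Z'|}\le e^{t+t^2/2}$ for $t\ge0$ and $Ee^{C\alpha Z'^2}\le e^{C'\alpha}$. Since $\alpha(1+m)^2\le2\alpha b(1+m)$ on the box, the result is

$$\log E_0(e^Y\mid e)\le C\zeta(1+m+\zeta).$$

Also $E_0(e^{-Y}\mid e)\ge1/E_0(e^Y\mid e)$. Together with (D.4), this gives on the box

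$$\Big|\log\frac{h_\alpha}{h_*}\Big|\le C\zeta(1+m+\zeta)\le C'(\zeta+\zeta^2)+\frac{(m-m_0)_+^2}{72}.\tag{D.5}$$

Let $f$ equal $h_\alpha$ on the box and $h_*$ outside it. Then (D.5) holds everywhere for $f/h_*$.

The marginal defect $\Delta(e_1)$ of $f$ is zero for $|e_1|>b$. For $|e_1|\le b$, use $h_*\le2$ and $h_\alpha\le2\Lambda_\alpha$. Under $E_0$ and given $e_1$, each other coordinate is normal$(\alpha e_1,1-\alpha^2)$. Hence $|\Delta(e_1)|\le C\psi(b/2)\le CJ^{-3}$. Similarly $\int|f-h_\alpha|\,dP^n\le CJ^{-3}$.

Take $h=\mathcal Bf$. The correction is $O(J^{-3})$ and is supported where $\chi_\kappa=1$. The stated bounds follow from (D.5), since $1/8-1/72=1/9$ and $1/8+1/72<1/3$. ∎

### D.3 Lower bounds in Theorem 4.2(ii) and (iv)

Suppose the density $h$ of Lemma D.3 is $N$-realizable. Compare two experiments:

1. $(\sigma^2,\tau^2)=(1,1)$, with a design that gives the errors the density $h$;
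2. $(\sigma^2,\tau^2)=(1-\alpha,1+\alpha)$, with a design that gives the standardized errors the density $h_*$.

In the second experiment, write the random effect as $\eta+\sqrt\alpha Z$, with $\eta$ and $Z$ independent and standard normal. By (D.3), its sample is $\eta\mathbf 1+e$, where $e$ is independent of $\eta$ and has density $h_\alpha$. The two data sets are therefore within total variation distance $CJ^{-2}$. Thus $R_B\ge\alpha/3$ for large $J$, and it remains to choose $\alpha$.

**Part (ii).** Put $\ell'=\min(\ell,L)$ and $\alpha=c\sqrt{\ell'/L}$. Then $\zeta\le c\sqrt{24\ell'}+1$. For small $c$ and large $J$, Lemma D.3 gives $\chi_{1/3}/M\le h\le M$ with $M\le Ce^{\ell'/14}$. Since $N\ge e^\ell$, Lemma D.2 applies as soon as $\ell$ exceeds a constant $\ell_0$.

For $\log2\le\ell\le\ell_0$, take $\alpha=c/\sqrt L$ instead. Then $\zeta\le c\sqrt{24}+\sqrt c$, so for small $c$ and large $J$ the density $h$ satisfies Lemma D.1. In both cases $\alpha\asymp\min\{1,\sqrt{\ell/L}\}$.

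**Part (iv).** Let $n+2\le N<2n$. Repeat the comparison with $h_*$ replaced by the constant 1, which SRS realizes, and with $\alpha=c/L$. Now $h_\alpha=\Lambda_\alpha$, and (D.4) gives $|\Lambda_\alpha-1|\le Cc$ on the box.

Truncate and balance as in Lemma D.3. This produces a balanced $h$ with $\int|h-h_\alpha|\,dP^n\le CJ^{-3}$ and $\|h-1\|_\infty\le C(c+J^{-3})$. For small $c$ and large $J$, Lemma A.1 with $\mathcal E=\mathbb R$ and $g=h-1$ realizes $h$ as a perturbation of SRS. Hence $R_1\ge c/(3L)$. ∎

## References

Binder, D. A. (1983). "On the variances of asymptotically normal estimators from complex surveys." *International Statistical Review*, 51: 279–292.

Chamberlain, G. (1986). "Asymptotic efficiency in semi-parametric models with censoring." *Journal of Econometrics*, 32: 189–218.

Dathathri, S., et al. (2024). "Scalable watermarking for identifying large language model outputs." *Nature*, 634: 818–823.

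Deville, J.-C. and Tillé, Y. (1998). "Unequal probability sampling without replacement through a splitting method." *Biometrika*, 85: 89–101.

Diaconis, P. and Sturmfels, B. (1998). "Algebraic algorithms for sampling from conditional distributions." *Annals of Statistics*, 26: 363–397.

Hoeffding, W. (1948). "A class of statistics with asymptotically normal distribution." *Annals of Mathematical Statistics*, 19: 293–325.

Hoeffding, W. (1963). "Probability inequalities for sums of bounded random variables." *Journal of the American Statistical Association*, 58: 13–30.

Korn, E. L. and Graubard, B. I. (2003). "Estimating variance components by using survey data." *Journal of the Royal Statistical Society, Series B*, 65: 175–190.

Lee, J., Williams, M. R., and Savitsky, T. D. (2026). "Design effect ratios for Bayesian survey models: A diagnostic framework for identifying survey-sensitive parameters." arXiv:2603.07791.

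León-Novelo, L. G. and Savitsky, T. D. (2019). "Fully Bayesian estimation under informative sampling." *Electronic Journal of Statistics*, 13: 1608–1645.

León-Novelo, L. G. and Savitsky, T. D. (2021). "Fully Bayesian estimation under dependent and informative cluster sampling." arXiv:2101.06237.

Lumley, T. and Huang, X. (2023). "Linear mixed models for complex survey data: Implementing and evaluating pairwise likelihood." arXiv:2307.04944.

Ma, T., Verchand, K. A., Berrett, T. B., Wang, T., and Samworth, R. J. (2024). "Estimation beyond missing (completely) at random." arXiv:2410.10704.

Madow, W. G. (1949). "On the theory of systematic sampling, II." *Annals of Mathematical Statistics*, 20: 333–354.

Morikawa, K., Kim, J. K., and Chang, W. (2026). "Coherent and robust Bayesian inference under informative sampling via sample-level weight models." arXiv:2609.16225.

Morikawa, K., Terada, Y., and Kim, J. K. (2022). "Semiparametric adaptive estimation under informative sampling." arXiv:2208.06039.

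Pfeffermann, D., Skinner, C. J., Holmes, D. J., Goldstein, H., and Rasbash, J. (1998). "Weighting for unequal selection probabilities in multilevel models." *Journal of the Royal Statistical Society, Series B*, 60: 23–40.

Rabe-Hesketh, S. and Skrondal, A. (2006). "Multilevel modelling of complex survey data." *Journal of the Royal Statistical Society, Series A*, 169: 805–827.

Rao, J. N. K., Verret, F., and Hidiroglou, M. A. (2013). "A weighted composite likelihood approach to inference for two-level models from survey data." *Survey Methodology*, 39: 263–282.

Savitsky, T. D. and Williams, M. R. (2019). "Pseudo Bayesian mixed models under informative sampling." arXiv:1904.07680.

Slud, E. V. (2020a). "Model-assisted estimation of mixed-effect model parameters in complex surveys." U.S. Census Bureau Research Report Series, Statistics #2020-05.

Slud, E. V. (2020b). "Nonidentifiability of mixed-model parameters under informative sampling using only single-inclusion weights." *Proceedings of the Joint Statistical Meetings*.

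Slud, E. V. (2026). As cited in Lee et al. (2026), Section 3.7.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Verchand, K. A., Pensia, A., Haque, S., and Kuditipudi, R. (2026). "High-dimensional estimation with missing data: Statistical and computational limits." arXiv:2603.16712.

Williams, M. R. and Savitsky, T. D. (2021). "Uncertainty estimation for pseudo-Bayesian inference under complex sampling." *International Statistical Review*, 89: 72–107.

Yi, G. Y., Rao, J. N. K., and Li, H. (2016). "A weighted composite likelihood approach for analysis of survey data under two-level models." *Statistica Sinica*, 26: 569–587.
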